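\documentclass[onecolumn,amsmath,amssymb,aps,prx]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ms}{\mathrm{M}_{\mathrm{s}}}
\newcommand{\Ma}{\mathrm{M}_{\mathrm{a}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Twistless tori of McMillan mappings.\\
Sign of the nonlinear tune shift at all amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rotation number of the symmetric McMillan map with mixed nonlinearity is known in closed form, but the zeros of its derivative, the nonlinear tune shift, have been classified only at the fixed point. This article classifies them at all amplitudes. Leaving aside families of constant rotation number, we prove that a symmetric McMillan map has at most one twistless torus in the whole plane, and that this torus is nondegenerate. An asymmetric McMillan map has at most two. Both bounds are attained. For symmetric maps with a linearly stable fixed point, we show that the twistless torus exists in exactly three regions of the plane of intrinsic parameters, all bounded by explicit rational curves. Its rotation number can be any number in $(0,1/2)$ except $1/4$ and $1/3$. As an application, we find the exact ranges of linear tune in which the McMillan model of the quadratic H\'enon map violates the twist condition.
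\end{abstract}

\maketitle

\section{Introduction}

An integrable area-preserving map is described, on each family of invariant tori, by its rotation number $\nu$ as a function of the action $J$. Its response to a perturbation depends on the derivative $\dd\nu/\dd J$, called the twist or nonlinear tune shift. Where the twist is nonzero, Moser's theorem applies~\cite{Moser}. Near a {\it twistless} torus, where it vanishes, resonances come in pairs and their island chains can reconnect~\cite{CGM96}. Such tori are born generically near the third-order resonance~\cite{DMS} and also accompany saddle-center bifurcations~\cite{DI}. These local results do not say how many twistless tori a given map has.

McMillan mappings~\cite{McMillan}, whose invariant curves were parametrized by Iatrou and Roberts~\cite{IR}, are a natural setting for this global question. Zolkin, Nagaitsev, Morozov and Kladov~\cite{III}, building on~\cite{I}, reduced the general symmetric map to two intrinsic parameters and charted its regimes of stable motion. They expressed $\nu$ and $J$ through elliptic integrals and showed that the map models a typical map in standard form to second order. Their atlas marks the parameters for which the twist vanishes at the fixed point. Twistless tori of finite amplitude appear there in the diagrams for one subfamily, without a count or an existence criterion. Later work treats higher-order approximate invariants~\cite{Geo} and convergence of the normal form~\cite{Ana}, both based at the fixed point.

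Global results are available for particular integrable maps. Beukers and Cushman~\cite{BC} proved that the rotation number of the Lyness map is monotone, by a Picard--Fuchs method that Duistermaat~\cite{Dui} developed for QRT maps. Cima, Gasull and Ma\~nosa found non-monotone examples~\cite{CGM1} and pointed to monotonicity as the step needed to determine all periods of certain Gumowski--Mira recurrences~\cite{CGM2}. The analogous problem for motion in a quartic potential is studied in~\cite{CS,Gav}. We know of no sharp bound or complete criterion for the McMillan map with mixed nonlinearity.

This article provides both. For every symmetric McMillan map,
\[
\#\{\text{isolated twistless tori}\}+\#\{\text{centers}\}\le 2
\]
whenever the first term is nonzero. Here tori are counted with multiplicity, and a center is a fixed point or 2-cycle at a strict extremum of the invariant. A similar inequality holds for the asymmetric map. Combined with the behavior of $\nu$ at the two ends of a family of tori, the inequality decides for every point of the atlas of~\cite{III} whether $\nu(J)$ is monotone.

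The counting tool comes from arithmetic geometry. Ulmer and Urz\'ua~\cite{UU} counted the tangencies between a section of an elliptic surface and its Betti foliation by adding the indices of a real-analytic form; see also~\cite{ACZ,CDMZ,MN}. The field $\chi$ used below is their form, and Lemma~\ref{lem:sum} is a case of their formula, which we prove directly in the variables of the map. Our contribution is to show that twistless tori and centers are charged against the same total, to extend the count to all real parameters including degenerate ones, and to derive the sharp bounds and the atlas.

\subsection{Article structure}

Section~\ref{sec:Form} defines the mappings and their tori. Section~\ref{sec:Field} continues the twist to complex values of the invariant, and Section~\ref{sec:Number} uses this to bound the number of twistless tori. Section~\ref{sec:Regimes} classifies the regimes of the symmetric map, and Section~\ref{sec:Henon} applies the result to the model of the H\'enon map. Appendix~\ref{sec:Two} constructs an asymmetric map with two twistless tori.

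\section{\label{sec:Form}Form of the map and invariant tori}

Consider a real polynomial of degree two in each variable,
\[
\K[p,q]=\alpha(q)\,p^2+\beta(q)\,p+\gamma(q)
       =\tilde\alpha(p)\,q^2+\tilde\beta(p)\,q+\tilde\gamma(p).
\]
It is preserved by two area-reversing involutions,
\[
\mathrm{R}_p:\ p\mapsto-p-\beta(q)/\alpha(q),\qquad\qquad
\mathrm{R}_q:\ q\mapsto-q-\tilde\beta(p)/\tilde\alpha(p).
\]
Their composition $\Ma=\mathrm{R}_p\circ\mathrm{R}_q$ is the {\it asymmetric McMillan map}. If $\K$ is invariant under the mirror reflection $p\leftrightarrow q$, then $\Ma=\Ms^2$, where
\[
\Ms:\ (q,p)\mapsto\big(p,\,-q+f(p)\big),\qquad f=-\beta/\alpha,
\]
is the {\it symmetric McMillan map}. Throughout, primes denote derivatives, and $\K_p,\K_q$ are partial derivatives.

\medskip\noindent$\bullet$
An {\it oval} is a compact component of a real level set $\K=h$ that contains no critical point. A {\it center} is a strict local extremum of $\K$.

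The coefficient $\alpha$ cannot vanish on an oval. Otherwise $\K$ would be affine on a vertical line meeting the oval. That line would either lie in the oval or cross it exactly once, transversally, and both are impossible. Writing
\begin{equation}\label{eq:U}
\K=\alpha\left(p+\frac{\beta}{2\alpha}\right)^2+U(q),\qquad U=\gamma-\frac{\beta^2}{4\alpha},
\end{equation}
we see that the oval consists of the two arcs $p=-\beta/(2\alpha)\pm\sqrt{(h-U)/\alpha}$ over an interval $[q_-,q_+]$. It is therefore invariant under $\mathrm{R}_p$, and likewise under $\mathrm{R}_q$. Inside the interval, $U\sgn\alpha$ has a strict minimum, so {\it every oval encloses a center}. Different ovals of one level lie over disjoint intervals, so they enclose different centers.

\medskip\noindent$\bullet$
Let $\dd t=\dd q/\K_p=-\dd p/\K_q$ be the time along the Hamiltonian flow of $\K$. Both involutions reverse $\dd t$. Hence $\Ma$ acts on an oval as a time shift $\tau(h)$, and its rotation number is
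\[
g(h)=\tau(h)/T(h),\qquad T=\oint\dd t=2\pi\,|J'(h)|.
\]
The integrals $T$ and $\tau$ extend holomorphically to nearby complex $h$ and depend analytically on the coefficients of $\K$. An oval is {\it twistless of order} $m\ge1$ if $g'$ has a zero of order $m$ there. Since $J'\neq0$, using $J$ in place of $h$ gives the same order. The order is finite unless $g$ is constant on the whole family of ovals.

\medskip\noindent$\bullet$
The symmetric map sends an oval to its mirror image. In the symmetric case, a {\it torus} means an oval together with its mirror image, and two mirror centers (a 2-cycle) are counted as one. If the oval is its own mirror image, then $g=2\nu$, where $\nu$ is the rotation number of $\Ms$. In the asymmetric case a torus is a single oval.

\section{\label{sec:Field}Critical levels and the twist field}

\subsection{Generic invariants}

We call $\K$ {\it generic} if:
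\begin{enumerate}
\item[(i)] $\alpha$ and $\tilde\alpha$ each have two simple roots;
\item[(ii)] $\K$ has exactly five critical points in $\mathbb{C}^2$, all nondegenerate and with $\alpha\tilde\alpha\ne0$;
\item[(iii)] the five critical values are distinct.
\end{enumerate}
Within the symmetric family, we replace (iii) by the condition that the critical points are three diagonal points and one mirror pair, with four distinct values. Thus the set $\Sigma$ of critical values has five elements in the asymmetric case and four in the symmetric case.

Generic invariants are dense in each real family. The conditions define a constructible set of complex coefficients, so it suffices to find an open set on which they hold. The curves $\K_p=0$ and $\K_q=0$ have bidegrees $(2,1)$ and $(1,2)$, so their intersection number is five. For $p^2q^2+p^2-pq+q^2$ they meet at five distinct points: the origin, $p=q=\pm i/\sqrt2$ and $p=-q=\pm i\sqrt{3/2}$. The critical values are $0$, $-1/4$ and $-9/4$, and (i) and (ii) hold. Adding a small term $\epsilon_1(p+q)$ separates the values of the first pair, and $\epsilon_2(p-q)$ separates those of the second. The conditions then persist nearby.

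\subsection{Twist field}

Assume (i). For $h\notin\Sigma$, the closure of $\{\K=h\}$ in $\mathbb{P}^1\times\mathbb{P}^1$ is a smooth curve of bidegree $(2,2)$. It has genus one, and $\dd t$ is a holomorphic form on it without zeros. The two involutions reverse $\dd t$, so $\Ma$ is a translation by a complex time $\tau(h)$, defined modulo periods~\cite{Dui}.

Locally in $h$, choose a holomorphic branch of $\tau$ and two periods $\omega_{1,2}$ that are independent over $\mathbb{R}$. Define real functions $b_{1,2}$ and the {\it twist field} $\chi$ by
\begin{equation}\label{eq:chi}
\tau=b_1\omega_1+b_2\omega_2,\qquad\qquad \chi=\tau'-b_1\omega_1'-b_2\omega_2'.
\end{equation}
Neither adding a period to $\tau$ nor choosing another pair of periods changes $\chi$. It is therefore a single-valued real-analytic function on $\mathbb{C}\setminus\Sigma$.

For any nonzero period $\omega=\omega_1$, put $g=\tau/\omega$ and $\sigma=\omega_2/\omega$, with $\omega_2$ chosen so that $\im\sigma>0$. Then $b_2=\im g/\im\sigma$, and
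\begin{equation}\label{eq:chi2}
\chi=\omega\left(g'-\frac{\im g}{\im\sigma}\,\sigma'\right).
\end{equation}
On a real oval we may take $\omega=T$, which gives $\chi=Tg'$. If $g$ is a real constant on an open set, then $\chi$ vanishes there and hence everywhere.

The last term of (\ref{eq:chi2}) obeys a bound that does not depend on $\K$. Let $h=h_0+x$, and suppose that the annulus around $h_0$ with radii $e^{\pm L}|x|$ contains no point of $\Sigma$. As a function of $\log x$, the ratio $\sigma$ then maps a disc of radius $L$ into the upper half-plane. The Schwarz--Pick lemma gives $|x\sigma'|\le2\im\sigma/L$, so
\begin{equation}\label{eq:SP}
\left|\frac{\chi}{\omega}-g'\right|\le\frac{2\,|\im g|}{L\,|x|}.
\end{equation}

\subsection{Local indices}

Let $\K$ be generic and $\chi\not\equiv0$. The {\it index} of $\chi$ at $h_0$ is its winding number along a small circle around $h_0$. We compute it for each kind of level, with $x=h-h_0$.

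\medskip\noindent$\bullet$ {\bf Regular levels.}
The holomorphic function $F=\tau-b_1(h_0)\,\omega_1-b_2(h_0)\,\omega_2$ vanishes at $h_0$. Its order $k\ge1$ is finite, because $F\equiv0$ would give $\chi\equiv0$. Since $F=\sum_j[b_j-b_j(h_0)]\,\omega_j$ and the brackets are real, each bracket is $\mathcal{O}(|x|^k)$. Thus $\chi=F'+\mathcal{O}(|x|^k)$. Zeros of $\chi$ are isolated, and the index is $k-1\ge0$.

\medskip\noindent$\bullet$ {\bf Critical levels.}
Near a critical point on the level $h_0$, take holomorphic Morse coordinates in which
\[
\K-h_0=XY,\qquad \dd t=\kappa(X,Y)\,\dd X/X,\qquad\kappa(0,0)\ne0.
\]
Both involutions are regular at this point and fix it. The map $\Ma$ preserves $XY$ and has Jacobian $+1$ there, so it cannot exchange the two axes. It thus has the form $(X,Y)\mapsto(Xe^{u},Ye^{-u})$ with $u$ holomorphic.

Fix a small $\delta>0$. On the level $XY=x$, integrate $\dd t$ around $|X|=\delta$, and from $X=\delta$ to $X=\delta e^{u}$. This gives a period $\omega$ and a shift $\tau$, both holomorphic at $x=0$, with $\omega(h_0)=2\pi i\,\kappa(0,0)\ne0$. Hence $g=\tau/\omega$ is holomorphic at $h_0$. There are two cases.
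\begin{itemize}
\item[$\circ$] $g(h_0)$ is real. Then $g-g(h_0)$ has a finite order $k\ge1$, and $\im g=\mathcal{O}(|x|^k)$. In (\ref{eq:SP}) we can let $L\to\infty$ as $x\to0$. Therefore $\chi=\omega g'\,[1+o(1)]$, and the index is $k-1\ge0$.
\item[$\circ$] $g(h_0)$ is not real. By the Picard--Lefschetz formula, $\sigma$ equals $\frac{n}{2\pi i}\log x$ plus a holomorphic function, with $n>0$. Then $\sigma'/\im\sigma\sim1/(ix\log|x|^{-1})$. The last term of (\ref{eq:chi2}) dominates, and the index is $-1$.
\end{itemize}
A center always gives the first case. There one can take $Y=\pm\bar X$ on real points, so the circles $|X|=\mathrm{const}$ are the surrounding ovals. Then $\omega=\pm T$, and $g$ is their real rotation number up to sign.

This local construction works at a nondegenerate center of any $\K$, generic or not, and depends analytically on the coefficients. We call such a center twistless of order $m$ if $g'$ has a zero of order $m$ at its level.

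\medskip\noindent$\bullet$ {\bf Infinity.}
Set $h=\lambda^{-2}$ and $p=P/\lambda$. The level curve and the time form become
\[
\alpha P^2+\lambda\beta P+\lambda^2\gamma=1,\qquad\qquad
\dd t=\frac{\lambda\,\dd q}{2\alpha P+\lambda\beta}.
\]
Let $q_c$ be the midpoint of the roots of $\alpha$. On a large circle centered at $q_c$, the function $P=\alpha^{-1/2}$ is single-valued and odd in $q-q_c$. This circle therefore lifts to a closed cycle for all small $\lambda$. Near the cycle, $\Ma$ is holomorphic in $(q,P,\lambda)$. At $\lambda=0$ it is $(q,P)\mapsto(2q_c-q,-P)$, a half-turn of the cycle.

It follows that $\omega/\lambda$ is holomorphic and nonzero at $\lambda=0$, and that $g=\frac12+c\lambda^k+\ldots$ with $c\neq0$ and $k\ge1$. Apply (\ref{eq:SP}) with $h_0=0$ and $L\to\infty$ to obtain
\[
\chi=\omega\,\frac{\dd g}{\dd h}\,[1+o(1)]\sim\mathrm{const}\cdot h^{-(k+3)/2}.
\]
The winding number of $\chi$ along a large circle is thus at most $-2$.

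\medskip
By these expansions $\chi$ has finitely many zeros, and the last winding number is the sum of all indices. Define the {\it weight} $W(h)$ as the index at $h$, increased by one if $h\in\Sigma$. We have proved the following.

\begin{lemma}\label{lem:sum}
Let $\K$ be generic and $\chi\not\equiv0$. Then $W\ge0$ everywhere, $W\ge1$ at the level of each center, and $\sum_{h\in\mathbb{C}}W(h)\le|\Sigma|-2$.
\end{lemma}

\section{\label{sec:Number}Number of twistless tori}

Because (\ref{eq:SP}) is uniform in $\K$, the assumption of genericity can be removed.

\begin{theorem}\label{th:count}
Let $\K$ be any real biquadratic invariant, with $n_c$ centers. Suppose that each of $k\geq1$ distinct levels $h_1,\ldots,h_k$ carries an oval, or a nondegenerate center, that is twistless of finite order $m_i$. Then
\[
m_1+\ldots+m_k+n_c\le3.
\]
If $\K$ is symmetric and mirror centers are counted once, then
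\[
m_1+\ldots+m_k+n_c\le2.
\]
\end{theorem}

\begin{proof}
Take generic real invariants $\K_n\to\K$, symmetric in the second case. After passing to a subsequence, their critical values $\Sigma_n$ converge in the Riemann sphere to a finite set $\Sigma_\infty$.

Let $g$ be the rotation number attached to the $i$-th oval or center. There are constants $c,C>0$ such that, on all small circles $|h-h_i|=r$,
\[
|g'|\ge c\,r^{m_i},\qquad |\im g|\le C\,r^{m_i+1}.
\]
Fix $L>4C/c$. Choose $r$ so small that the discs $|h-h_i|\le e^Lr$ are disjoint and contain no point of $\Sigma_\infty$ other than possibly $h_i$.

The functions $g_n,\omega_n$ of $\K_n$ converge to $g,\omega$ uniformly near $h_i$. For large $n$, the annulus with radii $e^{\pm L}r$ misses $\Sigma_n$, so (\ref{eq:SP}) gives $|\chi_n/\omega_n-g_n'|<|g_n'|$ on the circle of radius $r$. Hence $\chi_n\not\equiv0$, and its winding number on this circle is $m_i$. The total weight inside the circle is $m_i$ plus the number of points of $\Sigma_n$ inside it.

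Near each strict extremum of $\K$ there is an extremum of $\K_n$, which is nondegenerate by genericity. So at least $n_c$ points of $\Sigma_n$ are levels of centers. Each of them adds one to the weight just computed if it lies inside a circle, and has weight at least one otherwise. All other weights are nonnegative. Lemma~\ref{lem:sum} gives $\sum m_i+n_c\le|\Sigma_n|-2$.
\end{proof}

\begin{corollary}\label{cor:one}
Leave aside families of constant rotation number. Then a symmetric McMillan map has at most one twistless torus, and its order is one. If the map has two centers, it has no twistless torus. For an asymmetric map, the orders of all twistless tori add up to at most two.
\end{corollary}

\begin{proof}
By Section~\ref{sec:Form}, one torus gives $n_c\ge1$, and $j$ tori on the same level give $n_c\ge j$. The symmetric case follows at once. In the asymmetric case, twistless tori on distinct levels have total order at most two. If two of them share a level, Theorem~\ref{th:count} forces $n_c=2$. Both then have order one, and there are no others.
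\end{proof}

The next section shows that the first bound is attained. Appendix~\ref{sec:Two} does so for the second.

\medskip\noindent
{\bf Note}. Theorem~\ref{th:count} also restricts the Birkhoff normal form at a nondegenerate center. If the first two twist coefficients of a symmetric map vanish, or the first three of an asymmetric map, then all of them vanish.

\section{\label{sec:Regimes}Regimes with a twistless torus}

We now use the form of the symmetric invariant adopted in~\cite{III},
\begin{equation}\label{eq:Ks}
\K=\A\,p^2q^2+\B\,(p^2q+p\,q^2)+p^2-a\,p\,q+q^2,\qquad
\alpha=\A q^2+\B q+1,\qquad f=\frac{a\,q-\B q^2}{\alpha},
\end{equation}
with $|a|<2$. The linear tune is $\nu_0=\arccos(a/2)/2\pi$. For $\B\ne0$, the intrinsic parameters are $a$ and $\rho=\A/\B^2$. We exclude the three cases in which the map is linear: $\A=\B=0$; $a=\B=0$; and $a=-1$, $\A=0$. Put
\[
\R_0=\B^2-4\A,\qquad \R_1=9\B^2-8(2-a)\A,\qquad
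\R_3=(a+1)\B^2+a^2\A=\tfrac14\left[(a+2)^2\B^2-a^2\R_0\right].
\]
For the remaining maps, $\R_1\le0$ implies $\R_0<0$, and $\R_0\le0$ implies $\R_3>0$.

The {\it central family} consists of the ovals that grow continuously out of the origin, with levels $0<h<h_{\max}$. On it $\alpha>0$. Also $0<\nu<1/2$, because $\nu$ starts at $\nu_0$, and an integer value of $2\nu$ would make $\K_p=\alpha(q_n)(q_{n+1}-q_{n-1})$ vanish on a whole oval. From~\cite[Sec.~V]{III} we take the tune shift at the origin:
\begin{equation}\label{eq:s1}
\left.\frac{\dd\nu}{\dd J}\right|_{J=0}=\frac{s_1}{2\pi(4-a^2)},\qquad
s_1=3a\A-\frac{(a+1)(a+8)}{2-a}\,\B^2.
\end{equation}

\subsection{Resonant levels}

Let $q_{n+1}+q_{n-1}=f(q_n)$ be an orbit on the level $h$, and write $\alpha_n=\alpha(q_n)$. Direct expansion gives
\[
f(z)-f(y)=\frac{(z-y)\,G(y,z)}{\alpha(y)\,\alpha(z)},\qquad
G=a-\B(y+z)-(a\A+\B^2)\,yz,\qquad
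G+\alpha(y)\alpha(z)=a+1+\A\,\K[y,z].
\]
Apply these to the pairs $(q_n,q_{n+1})$ and $(q_{n-1},q_{n+1})$. For the second pair, use also Vieta's relation $\alpha_nq_{n-1}q_{n+1}=q_n^2-h$. The result is
\begin{align*}
\alpha_n\alpha_{n+1}\,(q_{n+2}-q_{n-1})&=\ell_3(h)\,(q_{n+1}-q_n), & \ell_3(h)&=a+1+\A h,\\
\alpha_{n-1}\alpha_n\alpha_{n+1}\,(q_{n+2}-q_{n-2})&=\ell_4(h)\,(q_{n+1}-q_{n-1}), & \ell_4(h)&=a+(a\A+\B^2)\,h.
\end{align*}
On a central oval, measure time from the maximum of $q$. Then $q(t)$ is even and decreases on $[0,T/2]$, so it is an increasing function of $\cos(2\pi t/T)$. The differences above therefore have the same signs as for the sequence $\cos(\psi+2\pi\nu n)$. For that sequence their ratios are $1+2\cos2\pi\nu$ and $2\cos2\pi\nu$. Hence, on the central family,
\begin{equation}\label{eq:signs}
\sgn\left(\tfrac13-\nu\right)=\sgn\ell_3(h),\qquad\qquad
\sgn\left(\tfrac14-\nu\right)=\sgn\ell_4(h).
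\end{equation}

\subsection{Fixed points and 2-cycles}

We need a few facts about the critical points. They agree with the stability analysis of~\cite{III}; we derive them so that the boundary cases are included.

\medskip\noindent$\bullet$
Off the diagonal, $S=p+q$ and $\Pi=pq$ are local coordinates, and
\[
\K=(S+\B\Pi/2)^2-\R_0\Pi^2/4-(a+2)\,\Pi .
\]
An off-diagonal critical point thus requires $\R_0\ne0$ and lies on the level $h_*=(a+2)^2/\R_0$, where
\begin{equation}\label{eq:hstar}
\ell_3(h_*)=\R_3/\R_0,\qquad\qquad \ell_4(h_*)=(a+4)\,\R_3/\R_0.
\end{equation}
If $\R_0>0$, such a point is a nondegenerate saddle. Moreover, $\K-h_*$ then splits into two real factors that are linear in $p$. This level contains no oval, so $h_{\max}\le h_*$.

\medskip\noindent$\bullet$
A diagonal critical point $(\zeta,\zeta)\neq(0,0)$ satisfies $2\A\zeta^2+3v+2-a=0$, where $v=\B\zeta$. Consequently
\[
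\det\mathrm{Hess}\,\K=(v+4)(2a-4-3v),\qquad\qquad \R_0\zeta^2=v^2+6v+4-2a.
\]
The determinant is nonnegative only for $-4\le v\le(2a-4)/3$. The second expression is convex in $v$, and at the ends of this interval it equals $-2(a+2)$ and $-\frac29(2-a)(5+2a)$. Both values are negative. So for $\R_0\ge0$ this point is also a nondegenerate saddle.

\medskip
It follows that {\it for $\R_0\ge0$ every oval is central}. Indeed, an oval must enclose the origin, which is the only center. A second critical point of $U$ in $(q_-,q_+)$ would be a local maximum, and would force a second local minimum.

\subsection{Outer edge of the central family}

\begin{lemma}\label{lem:edge}
Let $\R_3\neq0$. As $h\to h_{\max}$, the rotation number tends to
\[
\nu_\infty=\begin{cases}
1/4,&\text{if }\R_1<0,\\
1/2,&\text{if }a<0\text{ and }\R_3<0,\\
0,&\text{otherwise.}
\end{cases}
\]
In the first case the central family fills the punctured plane.
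\end{lemma}

\begin{proof}
Let $I\ni0$ be the largest interval on which $\alpha>0$. The function $U$ of (\ref{eq:U}) is
\[
U=q^2\left[4-a^2+2(a+2)\B q-\R_0q^2\right]/(4\alpha).
\]
Since $\R_3\ne0$, the polynomials $\alpha$ and $\beta$ have no common root, so $U\to-\infty$ at a finite end of $I$. At an infinite end, $|U|\to\infty$. On each side of the origin, $U$ thus rises either to $+\infty$ or to a critical point.

If $\R_0\ge0$, then $I$ has a finite end, so a critical point is reached. If $\R_0<0$, then $I=\mathbb{R}$ and $h_*<0$. A critical point on a positive level is then diagonal, and one is reached exactly when $\R_1\ge0$. So the family is bounded for $\R_1\ge0$ and fills the punctured plane for $\R_1<0$.

{\it Bounded family.} Parametrize the ovals by $q=\frac12(q_++q_-)+\frac12(q_+-q_-)\cos\phi$. They converge uniformly to a mirror-symmetric Jordan curve through a critical point. On this curve $\alpha(q)\alpha(p)>0$, so $\Ms$ acts on it as a homeomorphism, and $\Ms^2$ fixes the critical point. The rotation number of a circle homeomorphism is continuous under uniform convergence. Therefore $\nu_\infty\in\{0,1/2\}$, and $\nu_\infty=0$ if the critical point is diagonal. This settles $\R_0\le0$. For $\R_0>0$, use (\ref{eq:signs}) and (\ref{eq:hstar}):
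\begin{itemize}
\item Let $\R_3>0$. The value $\nu_\infty=1/2$ would require $h_{\max}=h_*$. But $\ell_3(h_*)>0$ gives $\nu<1/3$ near that level. So $\nu_\infty=0$.
\item Let $\R_3<0$ and $a<0$. Then $\ell_4<0$ on $[0,h_*]$, so $\nu>1/4$ and $\nu_\infty=1/2$.
\item Let $\R_3<0$ and $a\ge0$. Then $a>0$ and $\A<0$. Each central oval meets the diagonal at a point with $\B q\le0$, so $h\le\A q^4+(2-a)q^2<1/|\A|$. Hence $\ell_3>0$, $\nu<1/3$ and $\nu_\infty=0$.
\end{itemize}

{\it Unbounded family.} Here $\A>0$, $f$ is bounded, and $f(\pm\infty)=-\B/\A$. As $h\to\infty$, the orbit with $q_0=0$ and $q_1=\sqrt h$ has
\[
q_2\to-\B/\A,\qquad q_3=-\sqrt h+\mathcal{O}(1),\qquad q_4\to0,\qquad q_5=\sqrt h+\mathcal{O}(1).
\]
On the upper arc over $|q|\le1$, the velocity $\dot q$ is of exact order $\sqrt h$. Four steps therefore take a time $o(h^{-1/2})$ modulo $T$. The first step crosses $0\le q\le1$, so it takes a time $\nu T\ge c\,h^{-1/2}$ with $c>0$. Thus $4\nu\,[1+o(1)]$ is an integer. For large $h$ we have $0<\nu<1/3$ by (\ref{eq:signs}), so this integer is one.
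\end{proof}

\subsection{Atlas}

Four curves in the plane $(a,\rho)$ enter the result:
\[
\rho_0=\frac{(a+1)(a+8)}{3a\,(2-a)},\qquad
\rho_1=\frac{9}{8\,(2-a)},\qquad
\rho_3=-\frac{a+1}{a^2},\qquad
\rho_4=-\frac1a.
\]
In the atlas of~\cite{III}, the first three are the curve of zero tune shift at the origin, the saddle-node boundary $B_1$ and the degeneracy $D_3$. On the fourth, the resonant level $\ell_4(h)=0$ passes through infinity.

\begin{theorem}\label{th:atlas}
A nonlinear map (\ref{eq:Ks}) with $|a|<2$ has a twistless torus if and only if $\B\ne0$ and $(a,\rho)$ lies in one of the following regions:
\[
\begin{array}{c|l|l|l}
\text{region}&\text{parameters}&\text{extremum of }\nu&\text{its value }\nu_*\\ \hline
\T_1&-2<a<-1,\quad\rho_0<\rho<\rho_3&\text{minimum}&1/3<\nu_*<\nu_0\\[2pt] \hline
\T_2&-1<a<0,\quad\rho_3<\rho<\rho_0&\text{maximum}&\nu_0<\nu_*<1/3\\[2pt] \hline
&a<0,\quad\rho_1<\rho<\rho_4&&\\
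\T_3&a=0,\quad\rho_1<\rho&\text{minimum}&0<\nu_*<\min(\nu_0,1/4)\\
&a>0,\quad\rho_1<\rho<\rho_0&&
\end{array}
\]
This torus is unique, belongs to the central family, and has $\dd^2\nu/\dd J^2\neq0$. For all other parameters, including the boundaries of the regions, the tune shift is nonzero on every oval in the plane.
\end{theorem}

\begin{proof}
We will use two identities, valid for $a\B\ne0$:
\begin{equation}\label{eq:diff}
s_1=3a\B^2(\rho-\rho_0),\qquad\qquad
\rho_0-\rho_3=\frac{(a+1)(a+2)(a+3)}{3a^2(2-a)}.
\end{equation}

First we show that no family has constant rotation number. If $\R_3\ne0$, Lemma~\ref{lem:edge} allows only the constant $1/4$ on the central family. By (\ref{eq:signs}) this needs $\ell_4\equiv0$, which is a linear case. If $\R_3=0$, then $\B\ne0$, $a\ne0,-1$, $\rho=\rho_3$ and $\R_0>0$, so $s_1\ne0$ by (\ref{eq:diff}). Other families exist only for $\R_0<0$. There condition (i) holds, and a constant rotation number on one family would give $\chi\equiv0$, making $\nu$ constant on the central family too.

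By Theorem~\ref{th:count}, $\nu'$ has at most one zero on $[0,h_{\max})$, and that zero is simple. Consequently, {\it the central family contains a twistless torus exactly when $s_1$ is nonzero and opposite in sign to $\nu'$ near $h_{\max}$}. We go through the cases.

\smallskip\noindent$\bullet$ $\R_0\ge0$, $\R_3\ne0$.
All ovals are central. If $a<0$ and $\R_3<0$, then $\nu$ eventually increases to $1/2$, and the condition is $s_1<0$. It fails for $\B=0$, where $s_1=3a\A>0$. For $\B\neq0$ we obtain $\rho_0<\rho<\rho_3$, which by (\ref{eq:diff}) is $\T_1$.

Otherwise $\nu$ eventually decreases to $0$, and the condition is $s_1>0$. It fails for $a\ge0$, where $s_1\le(3a/4-4)\B^2\le0$. For $a<0$ we have $\R_3>0$, which forces $\B\ne0$. We obtain $\rho_3<\rho<\rho_0$, which is $\T_2$. Both regions lie entirely within this case, since $\rho_3<1/4$ on $\T_1$ and $\rho_0<0$ on $\T_2$.

\smallskip\noindent$\bullet$ $\R_1<0$.
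Again all ovals are central, and $\nu\to1/4$. By (\ref{eq:signs}), $\nu$ eventually increases if $a\A+\B^2>0$. If $a\A+\B^2\le0$, then $a<0$ and $\nu$ eventually decreases. For every $a<0$, the inequality $\A>\B^2/4$ gives
\[
s_1<-\frac{(a+2)(7a+16)}{4\,(2-a)}\,\B^2\le0.
\]
So a twistless torus exists exactly when $s_1<0<a\A+\B^2$. Together with $\R_1<0$, these inequalities define $\T_3$.

\smallskip\noindent$\bullet$ $\R_0<0<\R_1$.
All level sets are compact. The quartic $\K[q,q]$ has three distinct real critical points, so some regular level meets the diagonal four times. An oval that meets the diagonal is its own mirror image, and the reflection fixes exactly two of its points. This level therefore carries two tori, and $n_c\ge2$. By Corollary~\ref{cor:one} there is no twistless torus.

\smallskip\noindent$\bullet$ $\R_1=0$ or $\R_3=0$.
A twistless torus would have order one, so it would persist for all nearby parameters. But $\R_1=0$ is a limit of the previous case. Similarly, $\rho=\rho_3$ can be approached from the side opposite to $\rho_0$, where the first case gives no twistless torus.

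\smallskip
The sign of $s_1$ determines the type of extremum. By (\ref{eq:hstar}), $\ell_3$ is negative at both ends of $[0,h_*]$ in $\T_1$, and positive at both ends in $\T_2$. Equation (\ref{eq:signs}) then gives the bounds by $1/3$. In $\T_3$ the rotation number increases from $\nu_*$ to $1/4$.
\end{proof}

In particular, the double-well and double-lemniscate regimes of~\cite{III} satisfy the twist condition on every torus.

The theorem also counts resonant tori. For $\R_3\ne0$, each value strictly between $\nu_0$ and $\nu_\infty$ is taken by exactly one central torus. In the regions $\T_i$, each value strictly between $\nu_*$ and the nearer of $\nu_0,\nu_\infty$ is taken by exactly two.

\begin{corollary}
The rotation numbers of the twistless tori in Theorem~\ref{th:atlas} fill exactly the set $(0,\frac14)\cup(\frac14,\frac13)\cup(\frac13,\frac12)$.
\end{corollary}

\begin{proof}
Each $\T_i$ is connected and $\nu_*$ is continuous on it, so its values form an interval. On the boundary $\rho=\rho_0$, the only zero of $\nu'$ is at the origin. Hence $\nu'(h)$ has its final sign at every small $h>0$. For fixed $h$, this remains true at nearby points of $\T_i$, where $s_1$ has the opposite sign. So the twistless torus shrinks to the origin as $\rho\to\rho_0$, and $\nu_*\to\nu_0$. Along this boundary $\nu_0$ sweeps $(\frac13,\frac12)$, $(\frac14,\frac13)$ and $(0,\frac14)$ for $\T_1$, $\T_2$ and $\T_3$ respectively. The table excludes all other values.
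\end{proof}

\section{\label{sec:Henon}Integrable model of the quadratic H\'enon map}

For a map in standard form with force $a\,p+b\,p^2+c\,p^3+\ldots$, where $b\ne0$ and $a\neq0,-1$, the second-order McMillan model of~\cite[Sec.~VI]{III} has
\[
\rho=\frac{a+1}{a}\left[1-(a+1)\,\frac{c}{b^2}\right].
\]
Theorem~\ref{th:atlas} thus decides from three Taylor coefficients whether the tune of the model is monotone in amplitude.

The quadratic H\'enon map, which also describes an accelerator lattice with one thin sextupole, has $c=0$. For its model, called SX-2 in~\cite{III},
\[
\rho-\rho_0=-\frac{2(a+1)(2a+1)}{3a\,(2-a)},\quad
\rho-\rho_1=\frac{16-a-8a^2}{8a\,(2-a)},\quad
\rho-\rho_3=\frac{(a+1)^2}{a^2},\quad
\rho-\rho_4=\frac{a+2}{a}.
\]
Hence, for $|a|<2$, SX-2 has a twistless torus in exactly three windows.
\begin{itemize}
\item $-1<a<-1/2$, in region $\T_2$. The tune has a single maximum, which lies below $1/3$. This proves the behavior of the model reported in Observation~3 of~\cite{III}.
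\item $0<a<(3\sqrt{57}-1)/16$, in region $\T_3$. The tune falls to a single minimum and then rises to $1/4$.
\item $-2<a<-(3\sqrt{57}+1)/16$, in region $\T_3$. The tune falls through $1/3$ and $1/4$, reaches a single minimum, and returns to $1/4$ from below.
\end{itemize}
These statements concern the integrable model. In the last two windows the minimum is forced by the limit $\nu\to1/4$ at infinite amplitude, which the H\'enon map does not share. It should not be read as a prediction for that map.

\section{Conclusion}

The twistless tori and the centers of a McMillan map obey a single inequality. It allows at most one isolated twistless torus for a symmetric map and at most two for an asymmetric one, for all values of the coefficients. For a symmetric map with $|a|<2$, the shape of $\nu(J)$ on the central family is then fixed by its two ends. This turns the tune shift at the origin into a classification at all amplitudes, given by rational inequalities in $(a,\rho)$. For the nonlinear maps of this class, Moser's twist condition holds on every torus except the one identified in Theorem~\ref{th:atlas}. For asymmetric maps, and for symmetric maps without a linearly stable fixed point, we have proved the bound but have not charted where it is attained.

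\appendix

\section{\label{sec:Two}An asymmetric map with two twistless tori}

For $0<d<1$ and small $\epsilon>0$, take
\[
\K=\alpha(q)\,p^2+\epsilon\,\alpha'(q)\,p+q^2,\qquad\alpha=(q-1)^2+d^2 .
\]
At $\epsilon=0$ every level $h>0$ is an oval, with period
\[
T_0(h)=\int_0^\pi\frac{\dd\phi}{\sqrt{\alpha(\sqrt h\cos\phi)}}.
\]
The two involutions then commute, so $\Ma^2$ is the identity and $g=g_0\in\frac12\mathbb{Z}$. The ovals with $1/4\le h\le4$ persist for small $\epsilon$.

In terms of $w=\K_p$, the complex level curve is
\[
w^2=D(q)=4\alpha\,(h-q^2)+\epsilon^2\alpha'^2,\qquad \dd t=\frac{\dd q}{w}=\frac{2\,\dd w}{D'(q)}.
\]
Let $z=1+id$ and $\bar z$ be the roots of $\alpha$. The two points with $p=\infty$ are $(q,w)=(z,-\epsilon\alpha'(z))$ and $(\bar z,-\epsilon\alpha'(\bar z))$. They are exchanged by $\mathrm{R}_q$, while $\mathrm{R}_p$ changes the sign of $w$. So $\tau$ is the integral of $\dd t$ from $(z,-\epsilon\alpha'(z))$ to $(\bar z,\epsilon\alpha'(\bar z))$, modulo periods.

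Lead the path through the two branch points $w=0$ near $z$ and $\bar z$. The part between them is a half-period. Since $D'(z)=4\alpha'(z)(h-z^2)+\mathcal{O}(\epsilon^2)$, the two short ends contribute $\epsilon/[2(h-z^2)]$ and its complex conjugate, up to $\mathcal{O}(\epsilon^2)$. By continuity from $\epsilon=0$,
\[
g(h)=g_0+\epsilon\,\Phi(h)+\mathcal{O}(\epsilon^2),\qquad
\Phi(h)=\frac{1}{T_0(h)}\,\frac{y}{y^2+4d^2},\qquad y=h-1+d^2 .
\]

At the levels $h_\pm=1-d^2\pm2d$ we have $\Phi(h_\pm)=\pm1/[4d\,T_0(h_\pm)]$. The integrand of $d\,T_0(h_\pm)$ is at most one, and tends to zero for $\phi\ne0$ as $d\to0$. By dominated convergence, $\Phi(h_\pm)\to\pm\infty$. Meanwhile $\Phi(1/4)$ and $\Phi(4)$ stay bounded, since $T_0\ge\pi/\sqrt{10}$ at these levels.

Fix $d$ small, and then $\epsilon$ small. We obtain
\[
g(1/4)>g(h_-),\qquad g(h_-)<g(h_+),\qquad g(h_+)>g(4).
\]
Thus $g$ has a local minimum and a local maximum on one family of ovals. By Corollary~\ref{cor:one}, these are the only two twistless tori of the map, and both have order one.

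\begin{thebibliography}{99}
\bibitem{Moser} J.~Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II, 1 (1962).
\bibitem{CGM96} D.~del-Castillo-Negrete, J.~M.~Greene, and P.~J.~Morrison, Area preserving nontwist maps: periodic orbits and transition to chaos, Physica D {\bf 91}, 1 (1996).
\bibitem{DMS} H.~R.~Dullin, J.~D.~Meiss, and D.~Sterling, Generic twistless bifurcations, Nonlinearity {\bf 13}, 203 (2000).
\bibitem{DI} H.~R.~Dullin and A.~V.~Ivanov, (Vanishing) twist in the saddle-centre and period-doubling bifurcation, arXiv:nlin/0305033.
\bibitem{McMillan} E.~M.~McMillan, A problem in the stability of periodic systems, in {\it Topics in Modern Physics: A Tribute to Edward U.~Condon} (Colorado Associated University Press, 1971), p.~219.
\bibitem{IR} A.~Iatrou and J.~A.~G.~Roberts, Integrable mappings of the plane preserving biquadratic invariant curves II, Nonlinearity {\bf 15}, 459 (2002).
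\bibitem{III} T.~Zolkin, S.~Nagaitsev, I.~Morozov, and S.~Kladov, Dynamics of McMillan mappings III. Symmetric map with mixed nonlinearity, arXiv:2410.10380.
\bibitem{I} T.~Zolkin, S.~Nagaitsev, and I.~Morozov, Dynamics of McMillan mappings I. McMillan multipoles, arXiv:2405.05652.
\bibitem{Geo} T.~Zolkin {\it et al.}, Geometry of almost-conserved quantities in symplectic maps, Parts I and II, arXiv:2505.07223 and arXiv:2505.07224.
\bibitem{Ana} S.~Anastassiou, On normal forms and first integrals of planar maps at elliptic fixed points, arXiv:2609.21417.
\bibitem{BC} F.~Beukers and R.~Cushman, Zeeman's monotonicity conjecture, J. Differential Equations {\bf 143}, 191 (1998).
\bibitem{Dui} J.~J.~Duistermaat, {\it Discrete Integrable Systems: QRT Maps and Elliptic Surfaces} (Springer, 2010).
\bibitem{CGM1} A.~Cima, A.~Gasull, and V.~Ma\~nosa, On two and three periodic Lyness difference equations, arXiv:0912.5031.
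\bibitem{CGM2} A.~Cima, A.~Gasull, and V.~Ma\~nosa, Non-autonomous 2-periodic Gumovski-Mira difference equations, arXiv:1106.0318.
\bibitem{CS} S.-N.~Chow and J.~A.~Sanders, On the number of critical points of the period, J. Differential Equations {\bf 64}, 51 (1986).
\bibitem{Gav} L.~Gavrilov, Remark on the number of critical points of the period, J. Differential Equations {\bf 101}, 58 (1993).
\bibitem{UU} D.~Ulmer and G.~Urz\'ua, Bounding tangencies of sections on elliptic surfaces, arXiv:2002.01906.
\bibitem{ACZ} Y.~Andr\'e, P.~Corvaja, and U.~Zannier, The Betti map associated to a section of an abelian scheme, arXiv:1802.03204.
\bibitem{CDMZ} P.~Corvaja, J.~Demeio, D.~Masser, and U.~Zannier, On the torsion values for sections of an elliptic scheme, arXiv:1909.01253.
\bibitem{MN} N.~Mok and S.-C.~Ng, Multiplicities of the Betti map associated to a section of an elliptic surface from a differential-geometric perspective, arXiv:2206.09405.
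\end{thebibliography}

\end{document}
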